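\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Id}{Id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{col}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[2-D Navier-Stokes system with log-H\"older viscosity]
{On the global well-posedness of 2-D density-dependent Navier-Stokes
system with log-H\"older viscosity and finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
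Let $u_0\in L^2(\R^2)$ be solenoidal, let $\rho_0$ be bounded above and
away from zero, and let $\PP(\rho_0u_0)\in\dot H^{-2\delta}$ for some
$\delta\in(0,\frac12)$. We prove that the 2-D inhomogeneous
Navier-Stokes system has exactly one global finite energy weak solution
if $\mu(\rho_0)$ is close to $1$ and has modulus of continuity
$c_0/|\log r|$, with $c_0$ depending only on the density bounds. This
modulus is not Dini, and the proof uses no Lipschitz bound on the
velocity. The smallness required of $\|\mu(\rho_0)-1\|_{L^\infty}$ is
scaling invariant. It is inversely proportional to $\|u_0\|_{L^2}^2$,
and the other norms of the data enter through a logarithm. We also show
that the modulus is optimal, up to the constant $c_0$, for the gradient
estimate that we obtain.
\end{abstract}

\maketitle

\noindent{\sl Keywords:} Inhomogeneous Navier-Stokes system, variable
viscosity, uniqueness of weak solutions, log-H\"older continuity

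\noindent{\sl AMS Subject Classification:} 35Q30, 76D03

\section{Introduction}

This paper is concerned with the global well-posedness of the system
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\qquad (t,x)\in\R^+\times\R^2,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)-\dv(2\mu(\rho)d(u))+\na\Pi=0,\\
\dv u=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\Pi$ the pressure, and
$d(u)$ the symmetric part of $\na u$. The viscosity law $\mu(\cdot)$ is
continuous and positive. We always assume that
\[
0<m\le\rho_0\le M,\qquad u_0\in L^2(\R^2),\qquad \dv u_0=0,
\]
and we write $\mu_0=\mu(\rho_0)$. A \emph{weak solution} is a pair
$(\rho,u)$ with $m\le\rho\le M$, $u\in L^\infty(\R^+;L^2)$ and
$\na u\in L^2(\R^+;L^2)$ which solves \eqref{NS} in distributions, with
solenoidal test fields for the momentum equation, and satisfies
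\begin{equation}\label{en}
\|\sqrt\rho\,u(t)\|_{L^2}^2+4\int_0^t\!\!\int\mu(\rho)|d(u)|^2\,dx\,dt'
\le\|\sqrt{\rho_0}\,u_0\|_{L^2}^2 .
\end{equation}

Lions \cite[Chapter 2]{L} proved that a weak solution exists, and raised
the questions of its uniqueness and regularity. For constant viscosity,
uniqueness was proved by Hao, Shao, Wei and Zhang \cite{HSWZ}. For
variable viscosity, Desjardins \cite{D} obtained $H^1$ bounds on the
torus when $u_0\in H^1$ and $\|\mu_0-1\|_{L^\infty}$ is small. His
solutions have $\na u\in L^2_t(L^p)$ for $p$ up to a constant times
$\|\mu_0-1\|_{L^\infty}^{-1}$. Peng and Wang \cite{PW} recently
constructed such solutions for $u_0\in L^2$, and left their uniqueness
open. Our starting point is the main result of Abidi and Zhang.

\begin{thm}[{\cite[Theorem 1.2]{AZ}}]\label{thAZ}
Let $\mu(\cdot)\in W^{2,\infty}$, $\mu(1)=1$, $\delta\in(0,\frac12)$ and
$2<r<\frac2{1-2\delta}$. Let $u_0\in\dot H^{-2\delta}\cap H^1$ and
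$\rho_0-1\in L^2\cap\dot W^{1,r}$, and set
\[
C_0=\|u_0\|_{\dot H^{-2\delta}}^2+\|\rho_0-1\|_{L^2}^4+\|u_0\|_{L^2}^4
+\|\na u_0\|_{L^2}^2\exp(C\|u_0\|_{L^2}^4).
\]
If, for a suitable $\alpha\in(0,1)$ and a small $\e_0>0$,
\begin{equation}\label{AZc}
\|\mu_0-1\|_{L^\infty}\Bigl(\frac1\delta
+CC_0\bigl(1+\|\rho_0\|_{C^\alpha}\bigr)e^{CC_0}\Bigr)\le\e_0,
\end{equation}
then \eqref{NS} has a unique global strong solution, and
$\na u\in L^1(\R^+;L^\infty)$.
\end{thm}

Global strong solutions are also known when $\na\mu_0$ is small in $L^r$
with $r>2$ \cite{HW}, and, for small viscosity fluctuation, with vacuum
and a magnetic field \cite{W}. The works \cite{PZ,GG,LZ} allow jumps of
$\mu_0$ across regular interfaces, under various smallness conditions.
In all these results the viscosity has H\"older or Sobolev regularity,
at least along the interfaces, and this is used to bound $\na u$ in
$L^1_t(L^\infty)$. (The preprint \cite{JL} announces global regularity
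for large data. The later paper \cite{LZ} lists that problem as open,
and we do not use \cite{JL}.)

We prove global well-posedness below the Dini threshold, where even the
stationary elliptic problem admits no Lipschitz estimate (see
\cite{JMV}). Let $\PP$ be the Leray projector, and put
\[
\om(f,r)=\sup_{|y|\le r}\|f(\cdot+y)-f\|_{L^\infty}.
\]

\begin{thm}\label{main}
There are constants $c_0,C>0$, depending only on $m$ and $M$, with the
following property. Let $q\ge4$ and $\ell,L>0$ satisfy
\begin{gather}
\|\mu_0-1\|_{L^\infty}\le\frac{c_0}q,\qquad
\om(\mu_0,r)\le\frac{c_0}{\log(\ell/r)}\quad(0<r<\ell),\label{H1}\\
\|u_0\|_{L^2}^2\,(1+L/\ell)^{4/q}\le c_0q.\label{H2}
\end{gather}
Set $T=\infty$ if
\begin{equation}\label{H3}
\|\PP(\rho_0u_0)\|_{\dot H^{-2\delta}}\le L^{2\delta}\|u_0\|_{L^2}
\quad\text{for some }\delta\in[4/q,1/2),
\end{equation}
and $T=L^2$ otherwise. Then all weak solutions of \eqref{NS} coincide on
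$[0,T)$. The solution has $u\in C([0,T);L^2)$, and
\begin{gather}
\om(\mu(\rho(t)),r)\le\frac{2c_0}{\log(\ell/r)}
\qquad(0\le t<T,\ 0<r<\ell),\label{C1}\\
\int_0^T\|\na u\|_{L^p}\,dt\le Cp^{\frac34}q^{-\frac14}\ell^{\frac2p}
(1+L/\ell)^{\frac2q}\|u_0\|_{L^2}\qquad(q\le p<\infty).\label{C2}
\end{gather}
\end{thm}

\begin{rmk}
Suppose that $\e=\|\mu_0-1\|_{L^\infty}>0$, and take $q=c_0/\e$. Then
\eqref{H2} and the restriction $\delta\ge4/q$ both follow from
\begin{equation}\label{simple}
\e\Bigl(\frac1\delta+\|u_0\|_{L^2}^2+\log(1+L/\ell)\Bigr)\le c(m,M).
\end{equation}
By comparison, \eqref{AZc} contains a double exponential of
$\|u_0\|_{L^2}^4$. Our hypotheses are invariant under the scaling of
\eqref{NS}, with $\ell$ and $L$ scaling as lengths. They involve no
derivative of $u_0$ or $\rho_0$, and no decay of $\rho_0-1$. Uniqueness
holds in the whole class of weak solutions.
\end{rmk}

\begin{rmk}
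If \eqref{H3} is dropped and $\e\|u_0\|_{L^2}^2$ is small, one may still
take $T=\ell^2\exp(c/\e)$. The lifespan given in \cite[Remark 1.1]{AZ}
is of order $1/\e$. For $\mu\equiv1$, $q$ and $T$ can be arbitrarily
large, and we recover the uniqueness theorem of \cite{HSWZ}.
\end{rmk}

For H\"older viscosity we also get the Lipschitz bound of
Theorem \ref{thAZ}. We write $[\,\cdot\,]_\alpha$ for the H\"older
seminorm.

\begin{col}\label{cor}
Let $\alpha\in(0,1)$, $\delta\in(0,\frac12)$, $\mu_0\in C^\alpha$ and
$\e=\|\mu_0-1\|_{L^\infty}$. Let $L>0$ satisfy the inequality in
\eqref{H3}. There is $c=c(\alpha,m,M)>0$ such that \eqref{NS} has a
unique global weak solution whenever
\begin{equation}\label{Hc}
\e\Bigl(\frac1\delta+\|u_0\|_{L^2}^2
\bigl(1+L[\mu_0]_\alpha^{1/\alpha}\bigr)^{4\e/c_0}\Bigr)\le c.
\end{equation}
Suppose also that $u_0\in H^1$. Then $\na u\in L^1(\R^+;L^\infty)$, and
$\na\rho\in L^\infty(\R^+;L^r)$ if $\na\rho_0\in L^r$, $r>2$. If moreover
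$\mu(\cdot)$ is smooth and $(\rho_0-1,u_0)\in H^{1+s}\times H^s$ with
$s>1$, this regularity persists for all time.
\end{col}

\begin{rmk}
Fix $\alpha$, $\delta$ and $\mu(\cdot)$. For the data of
Theorem \ref{thAZ}, \eqref{AZc} implies \eqref{Hc} up to the value of the
small constant. Indeed,
$(\rho_0-1)u_0\in L^1\cap L^2\subset\dot H^{-2\delta}$. Choose $L$ to give
equality in \eqref{H3}. For small $\e$, Young's inequality gives
$[\mu_0]_\alpha^{4\e/(c_0\alpha)}\le1+[\mu_0]_\alpha$ and
\[
\|u_0\|_{L^2}^2L^{4\e/c_0}\le\|u_0\|_{L^2}^2
+\|\PP(\rho_0u_0)\|_{\dot H^{-2\delta}}^2\le C(C_0+C_0^2).
\]
\end{rmk}

Finally, the modulus in \eqref{H1} cannot be enlarged, even by a large
constant factor. If it is, \eqref{C2} fails for small data, and so does
the weaker Yudovich-type bound with $p$ in place of $p^{3/4}$.

\begin{thm}\label{sharp}
Let $\mu(\rho)=\rho$. There is a universal constant $K_0$ such that, for
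every $\e\in(0,\frac12)$, there are a density $\rho_0$ with
\[
\|\rho_0-1\|_{L^\infty}\le\e,\qquad
\om(\rho_0,r)\le\frac{K_0}{\log(1/r)}\quad(0<r<1),
\]
and a solenoidal field $v\in L^2$, for which any weak solutions
$(\rho^\eta,u^\eta)$ with data $(\rho_0,\eta v)$ satisfy
\[
\limsup_{p\to\infty}\ \liminf_{\eta\to0^+}\
\frac1{\eta p}\int_0^1\|\na u^\eta\|_{L^p}\,dt=\infty .
\]
\end{thm}

\begin{rmk}
Theorem \ref{sharp} concerns the estimate, and does not assert
non-uniqueness. We do not settle the full question of Lions, in which
$\mu_0$ is merely bounded and there is no condition such as \eqref{H2}.
\end{rmk}

\noindent{\bf Scheme of the proof and organization of the paper.}
In Section 2 we prove parabolic estimates for every weak solution. They
use a time weight adapted to the solution, which removes the exponential
dependence on the energy. Section 3 rests on the following balance. At
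the scale $e^{-p}$ the viscosity oscillates by $O(1/p)$, which offsets
the $O(p)$ norm of singular integrals on $L^p$, and localizing to that
scale costs only the factor $(e^{-p})^{-2/p}=e^2$. So control of the
viscosity at the scale $e^{-p}$ gives an $L^{Np}$ bound on $\na u$, for a
fixed large $N$. This bound in turn controls the transported viscosity at
the scale $e^{-Np}$. The resulting induction on scales needs no initial
smoothness, so it applies to any weak solution. In Section 4 we prove
uniqueness by composing one flow with the inverse of the other. The
gradient of this map need not be bounded, but in two dimensions its
inverse matrix depends linearly on it. Corollary \ref{cor} is proved in
Section 5 and Theorem \ref{sharp} in Section 6. The Appendix lists the
standard facts that we use.

Several ingredients are borrowed. Lemma \ref{l21} and the $H^1$ estimate
follow \cite{D}. Estimating the material derivative goes back to Hoff
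\cite{H}; see \cite{PW} for the present system. The identification of weak
solutions by duality is as in \cite{HSWZ}, and our time weight is a
variant of the device of \cite{FGT}. Section 4 combines the Lagrangian
method of Danchin and Mucha \cite{DM} with the argument of Yudovich
\cite{Y}.

\medskip\noindent{\bf Notations:}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, $\cQ=\Id-\PP$, and
$(\na v)_{ij}=\pa_jv^i$. The symmetric part of a matrix $H$ is $\sym H$,
and its adjugate is $H^\#$. We denote by $j_n$ a sequence of standard
mollifiers, and abbreviate $\mu(\rho(t,x))$ to $\mu$. In Sections 2 and 3,
constants depend at most on $m$ and $M$. In particular they do not depend
on $p$, $q$ or $\delta$.

\section{Basic Estimates}

For a solenoidal field $v$ with $\na v\in L^2$ and a bounded function
$\mu$, set
\[
P[v]=\Delta^{-1}\dv\dv\bigl(2(\mu-1)d(v)\bigr),\qquad
\Sigma[v]=2\mu d(v)-P[v]\Id,
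\]
and $G[v]=|\na v|+|P[v]|$. Then $\dv\Sigma[v]=\PP\dv(2\mu d(v))$.

\begin{lem}\label{l21}
There is a universal $c_1\in(0,1]$ such that the following holds. Let
$q\ge4$, $\|\mu-1\|_\infty\le c_1/q$ and $f=\dv\Sigma[v]\in L^2$. Then
\begin{equation}\label{L4}
\|G[v]\|_4^2\le C\|\na v\|_2\|f\|_2 .
\end{equation}
If also $f\in L^4$, then for $2\le p\le q$ and $\lambda>0$,
\begin{equation}\label{Lq}
\|G[v]\|_p\le C\lambda^{\frac2p}g_\lambda,\qquad
g_\lambda:=\lambda^{-1}\|\na v\|_2+\lambda^{\frac12}\|f\|_4 .
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta v+\PP\dv(2(\mu-1)d(v))=f$. Hence
\[
\na v+\mathcal T((\mu-1)\na v)=F:=\na\Delta^{-1}f,
\]
where $\mathcal T$ is a fixed multiplier of order zero. By (A1), for small
$c_1$ the operators $\mathcal T((\mu-1)\,\cdot)$ and $\na v\mapsto P[v]$
have norm at most $\frac12$ on $L^p$ for $2\le p\le q$. A Neumann series
in $L^2\cap L^p$ gives $\|G[v]\|_p\le C\|F\|_p$. Moreover
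$\|F\|_2\le2\|\na v\|_2$, and $\|\na F\|_s\le C\|f\|_s$ for $s=2,4$. By
(A2), $\|F\|_4^2\le C\|\na v\|_2\|f\|_2$ and $\|F\|_\infty\le Cg_\lambda$.
Interpolating the last bound with $\|F\|_2\le2\lambda g_\lambda$ gives
\eqref{Lq}.
\end{proof}

In the rest of this section $(\rho,u)$ is any weak solution with
$\|\mu_0-1\|_\infty\le c_1/4$. By (A4), $\mu$ is transported by $u$ and
satisfies the same bound. We take the representative of $u$ that is weakly
continuous in $L^2$, and put
\[
E=\|u_0\|_2^2,\qquad y(t)=\|\na u(t)\|_2^2,\qquad
\dot u=\pa_tu+u\cdot\na u .
\]
By \eqref{en} and (A2), $\int_0^\infty y\le CE$ and
$u\in L^4(\R^+;L^4)$.

\begin{prop}\label{p21}
We have $u\in C([0,\infty);L^2)$ and
$\int_t^\infty y\le C\|u(t)\|_2^2$. If $u(s)\in H^1$ and $t>s$, then
$\pa_tu\in L^2((s,t);L^2)$ and, with $K=K(m,M)$,
\begin{equation}\label{h1}
y(t)+\int_s^t\|\dot u\|_2^2\le Cy(s)\exp\Bigl(K\int_s^ty\Bigr).
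\end{equation}
For almost every $t>0$,
\begin{equation}\label{mom}
\rho\dot u=\dv\Sigma[u]-\na\pi,\qquad\na\pi=-\cQ(\rho\dot u).
\end{equation}
Finally, the inequality in \eqref{H3} implies
\begin{equation}\label{dec}
\|u(t)\|_2^2\le CE\,\bigl(L^2e^{CE}/t\bigr)^{2\delta}.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1. A linear problem.} Let $b_n$ be a space-time mollification
of $u$, extended by zero for $t<0$. Transport $\rho(s)*j_n$ and
$\mu(s)*j_n$ by $b_n$, and call the results $\rho_n$ and $\mu_n$. We drop
the index $n$, and write $D_t=\pa_t+b\cdot\na$ and $\dot w=D_tw$. By
(A5), there is a smooth solenoidal solution of
\begin{equation}\label{lin}
\rho\dot w=\dv\Sigma[w]-\na\pi,\qquad\na\pi=-\cQ(\rho\dot w),\qquad
w(s)=u(s)*j_n .
\end{equation}
We have $\na\dot w=D_t\na w+\na w\na b$, $\dv\dot w=\tr(\na b\na w)$ and
$D_t\mu=0$. Testing \eqref{lin} with $\dot w$ and using (A3) and
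\eqref{L4}, we get
\begin{align*}
\frac d{dt}\int\mu|d(w)|^2+\int\rho|\dot w|^2
&\le C\|\na b\|_2\|G[w]\|_4^2+\Bigl|\int\na\pi\cdot(b\cdot\na w)\Bigr|\\
&\le C\|\na b\|_2\|\na w\|_2\|\dot w\|_2 .
\end{align*}
Since $2\|d(w)\|_2^2=\|\na w\|_2^2$, Gronwall's inequality gives, for any
$s\le t'<t$,
\begin{equation}\label{h1n}
\|\na w(t)\|_2^2+\int_{t'}^t\|\dot w\|_2^2
\le C\|\na w(t')\|_2^2\exp\Bigl(K\int_{t'}^t\|\na b\|_2^2\Bigr).
\end{equation}
The energy identity also holds for $w$. By \eqref{L4}, $\na w_n$ is
bounded in $L^4_t(L^4)$, so $\pa_tw_n$ is bounded in $L^2_t(L^2)$. By
(A4), a subsequence converges weakly to a field
$w\in L^\infty_t(H^1)\cap H^1_t(L^2)$ which solves \eqref{lin} with the
coefficients $(\rho,\mu,u)$ and with $w(s)=u(s)$.

{\it Step 2. Duality.} Let $t>0$ and let $\phi\in H^1$ be solenoidal.
Step 1 with time reversed gives a solenoidal field $\psi$ on $[0,t]$, in
the same class as $w$, such that
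\[
\PP\bigl(\rho(\pa_t\psi+u\cdot\na\psi)+\dv(2\mu d(\psi))\bigr)=0,
\qquad\psi(t)=\phi .
\]
The energy identity for the approximations gives
$\|\psi_n(0)\|_2\le C\|\phi\|_2$. It also gives a time $t'\in(0,t)$ with
$\|\na\psi_n(t')\|_2^2\le C\|\phi\|_2^2/t$. The reversed form of
\eqref{h1n} then yields
\begin{equation}\label{dual}
\|\psi(0)\|_2\le C\|\phi\|_2,\qquad
\|\na\psi(0)\|_2^2\le Ce^{CE}t^{-1}\|\phi\|_2^2 .
\end{equation}
By density, $\psi$ is an admissible test field for $u$. It follows that
$\int\rho u\cdot\psi$ is constant on $[0,t]$. Likewise
$\int\rho w\cdot\psi$ is constant on $[s,t]$. Therefore
$\int\rho(t)(u-w)(t)\cdot\phi=0$ for every $\phi$, and $w=u$. This proves
\eqref{h1} and \eqref{mom}, since $u(s)\in H^1$ for almost every $s$.

Consequently $u$ is continuous in $L^2$ and satisfies the energy equality
for positive times. This gives the bound on $\int_t^\infty y$. Strong
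continuity at $t=0$ follows from weak continuity, \eqref{en} and (A4).
Finally,
\[
\Bigl|\int\rho u(t)\cdot\phi\Bigr|=\Bigl|\int\rho_0u_0\cdot\psi(0)\Bigr|
\le L^{2\delta}\sqrt E\,\|\psi(0)\|_2^{1-2\delta}\|\na\psi(0)\|_2^{2\delta}.
\]
We insert \eqref{dual} and let $\phi\to u(t)$ in $L^2$ to get \eqref{dec}.
\end{proof}

\begin{prop}\label{p22}
Let $I=(t_0-4\sigma,t_0+4\sigma)\subset\R^+$ and $E_I=\int_Iy$. Then
\[
\int_{t_0-\sigma}^{t_0+\sigma}
\bigl(\sigma\|\dot u\|_2^2+\sigma^2\|\na\dot u\|_2^2\bigr)
\le CE_I\exp(CE_I).
\]
\end{prop}

\begin{proof}
By scaling we may assume $\sigma=1$. Choose $s\in(t_0-4,t_0-3)$ with
$y(s)\le E_I$, and let $w=w_n$ solve \eqref{lin}. Put $J=[t_0-2,t_0+2]$.
By Proposition \ref{p21} and \eqref{L4}, $\na b_n\to\na u$ in
$L^4(J;L^4)$, and $\dot b_n:=D_tb_n\to\dot u$ in $L^2(J;L^2)$. Together
with \eqref{h1n}, this shows that
\begin{equation}\label{four}
\limsup_{n\to\infty}\Bigl(\|(G[w],\na b)\|_{L^4(J;L^4)}^2
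+\|(\dot w,\dot b)\|_{L^2(J;L^2)}^2\Bigr)\le CE_I\exp(CE_I).
\end{equation}

Write $a=\PP\dot w$ and $z=\cQ\dot w$. Then $\dv z=\tr(\na b\na w)$, so
$\|\na z\|_2\le\|\na b\|_4\|\na w\|_4$. The square of a trace-free
$2\times2$ matrix is scalar, so $\tr((\na b)^2\na w)=0$. Hence
\[
D_t\dv z=\tr(\na\dot b\na w)+\tr(\na b\na\dot w)
=\dv(\dot b\cdot\na w+\dot w\cdot\na b).
\]
Also $\dv D_tz=D_t\dv z+\dv(z\cdot\na b)$. Since $z$ is a gradient, so is
$D_tz+(\na b)^Tz$. Therefore
\[
D_tz=\cQ(\dot b\cdot\na w+\dot w\cdot\na b+z\cdot\na b)-\PP((\na b)^Tz).
\]
Next, applying $D_t$ to \eqref{lin} gives
\[
\rho D_t\dot w=\dv\bigl(D_t\Sigma[w]-\Sigma[w](\na b)^T\bigr)
-\na D_t\pi+(\na b)^T\na\pi,
\]
where $D_t\Sigma[w]=2\mu(d(\dot w)-\sym(\na w\na b))-D_tP[w]\Id$. Thus,
up to a gradient,
\[
\rho D_ta-\dv(2\mu d(a))=\dv F_1+F_2,
\]
with $F_2=(\na b)^T\na\pi-\rho D_tz$ and
\[
\|F_1\|_2\le C\|G[w]\|_4\|\na b\|_4,\qquad
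\|F_2\|_{4/3}\le C\bigl(\|\na b\|_4\|\dot w\|_2+\|\dot b\|_2\|\na w\|_4\bigr).
\]
Let $\chi(t)$ be a cutoff supported in $J$ and equal to $1$ on
$[t_0-1,t_0+1]$. We test with $\chi^2a$, and bound $\chi a$ in
$L^4_t(L^4)$ by (A2). This gives
\[
\|\chi a\|_{L^\infty(J;L^2)}+\|\chi\na a\|_{L^2(J;L^2)}
\le C\bigl(\|(a,F_1)\|_{L^2(J;L^2)}+\|F_2\|_{L^{4/3}(J;L^{4/3})}\bigr).
\]
By \eqref{four} and H\"older's inequality, the proposition follows on
letting $n\to\infty$, because $\dot w_n\rightharpoonup\dot u$.
\end{proof}

We now introduce the time weight. With $K$ as in \eqref{h1}, set
\[
\tau(t)=\int_0^t\exp\Bigl(-2K\int_s^ty\Bigr)ds,\qquad
h^2=y+\tau\|\dot u\|_2^2+\tau^2\|\na\dot u\|_2^2 .
\]
Then, using (A2) for the last inequality,
\begin{equation}\label{tau}
te^{-CE}\le\tau\le t,\qquad\tau'=1-2Ky\tau,\qquad
\|\dot u\|_4\le C\tau^{-\frac34}h .
\end{equation}

\begin{prop}\label{p23}
For $0\le t_1<t_2\le\infty$,
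\begin{equation}\label{hh}
\int_{t_1}^{t_2}h^2\le C\int_{t_1/4}^{3t_2}y .
\end{equation}
If $T$ and $L$ are as in Theorem \ref{main} and $p\ge q\ge E$, then
\begin{equation}\label{J}
\int_0^T\tau^{\frac1p-\frac12}h\,dt\le C\sqrt{pE}\,L^{\frac2p}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{h1},
\[
\tau(t)y(t)\le C\int_0^ty(s)\exp\Bigl(-K\int_s^ty\Bigr)ds\le C/K .
\]
So $|\tau'|\le K_1$ for some $K_1=K_1(m,M)\ge1$. Let
$\sigma(t)=\tau(t)/(8K_1)$. If $|s-t|<4\sigma(t)$, then
$|s-t|\le t/2$ and $|\tau(s)-\tau(t)|\le\tau(t)/2$. Hence the integral of
$y$ over this interval is at most $C$, and Proposition \ref{p22} gives
\[
\int_{|s-t|<\sigma(t)}h^2(s)\,ds\le C\int_{|s-t|<4\sigma(t)}y(s)\,ds .
\]
Divide by $\tau(t)$, integrate over $t\in(t_1/2,2t_2)$, and exchange the
integrals. For fixed $s$, the first condition holds whenever
$|t-s|<\sigma(s)/2$, and the second forces $|t-s|<8\sigma(s)$. This
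proves \eqref{hh}.

Next, the equation for $\tau$ gives
\begin{equation}\label{tt}
\int_0^t\tau^{\frac2p-1}=\frac p2\tau(t)^{\frac2p}
+2K\int_0^ty\,\tau^{\frac2p}\le Cp\,t^{\frac2p}.
\end{equation}
If $T=L^2$, then \eqref{J} follows from \eqref{hh}, \eqref{tt} and the
Cauchy-Schwarz inequality. If $T=\infty$, put $T_*=L^2e^{CE}$, as in
\eqref{dec}, and $W=\max(1,t/T_*)$. By \eqref{hh} and
Proposition \ref{p21}, $\int_t^\infty h^2\le CE\,W(t)^{-2\delta}$.
Integrating by parts, and using \eqref{tt} for the second bound, we find
\[
\int_0^\infty h^2W^\delta\le CE,\qquad
\int_0^\infty\tau^{\frac2p-1}W^{-\frac4p}\le Cp\,T_*^{\frac2p}.
\]
Since $4/p\le\delta$ and $T_*^{1/p}\le CL^{2/p}$, the Cauchy-Schwarz
inequality gives \eqref{J} again.
\end{proof}

\section{The $L^1(0,T;L^p)$ estimate for the velocity gradient}

The goal of this section is to prove \eqref{C1} and \eqref{C2} for every
weak solution. We first extend \eqref{Lq} beyond $p=q$.

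\begin{lem}\label{l31}
There are universal constants $N\ge2$ and $c_2>0$ with the following
property. Assume the hypotheses of \eqref{Lq}, and let $p_j=N^jq$.
Suppose that, for some $\ell>0$ and some integer $k\ge0$,
\begin{equation}\label{Ak}
\om(\mu,2\ell e^{-p_j})\le c_2/p_j\qquad\text{for }0\le j<k .
\end{equation}
Then, for $q\le p\le p_k$ and $\lambda>0$,
\begin{equation}\label{Lp}
\|G[v]\|_p\le C(p/q)^{\frac14}\ell^{\frac2p}
\bigl((\lambda/\ell)^{\frac2p}+(\lambda/\ell)^{\frac2q}\bigr)g_\lambda .
\end{equation}
\end{lem}

\begin{proof}
The functions $\mu*j_n$ satisfy the same hypotheses as $\mu$. The
corresponding Lax-Milgram solutions $v_n\in\dot H^1$, with the same $f$,
converge to $v$ in $\dot H^1$, and difference quotients give
$\na v_n\in H^1$. By Fatou's lemma we may therefore assume that $\mu$ is
smooth and that $G=G[v]$ lies in $L^p$ for all $2\le p<\infty$.

We claim that there is a universal $c>0$ such that, if $4\le p\le\bar p$
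and $\bar p\,\om(\mu,2r)\le c$, then
\begin{equation}\label{step}
r^{-2/\bar p}\|G\|_{\bar p}\le
C\bigl(r^{-2/p}\|G\|_p+r^{1/2}\|f\|_4\bigr),
\end{equation}
with $C$ universal. By scaling, take $r=1$. For $x_0\in\mathbb Z^2$, let
$B=B(x_0,2)$, $B'=B(x_0,1)$ and $\bar\mu=\mu(x_0)\in[\frac12,\frac32]$.
Use the fundamental solution of the Stokes system to solve
\[
\bar\mu\Delta v'-\na P'=1_Bf-\dv\bigl(1_B\,2(\mu-\bar\mu)d(v)\bigr),
\qquad\dv v'=0\quad\text{in }\R^2 .
\]
The kernels that give $\na v'$ and $P'$ from $1_Bf$ are $O(|x|^{-1})$,
and so are locally in $L^{4/3}$. With (A1), this gives, for
$s\in\{2,\bar p\}$,
\[
\|(\na v',P')\|_{L^s(B)}\le Cs\,\om(\mu,2)\|G\|_{L^s(B)}+C\|f\|_{L^4(B)} .
\]
The pair $(v-v',P[v]-P')$ solves the homogeneous Stokes system in $B$.
So $\na(v-v')$ and $P[v]-P'$ are biharmonic there, and their suprema on
$B'$ are controlled by their $L^2(B)$ norms. Hence
\[
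\|G\|_{L^{\bar p}(B')}\le Cc\|G\|_{L^{\bar p}(B)}+C\|G\|_{L^p(B)}
+C\|f\|_{L^4(B)} .
\]
Take the $\ell^{\bar p}$ norm in $x_0$. The balls $B'$ cover $\R^2$, the
balls $B$ have bounded overlap, and
$\ell^4\subset\ell^p\subset\ell^{\bar p}$. For small $c$ the first term on
the right is absorbed, which proves \eqref{step}.

Let $R=\min(\lambda,\ell)$ and
$M(p)=R^{-2/p}\|G\|_p+R^{1/2}\|f\|_4$. Put $c_2=c/N$, with $N$ still to
be fixed. For $j<k$, \eqref{Ak} allows us to apply \eqref{step} with
$p=p_j$, $\bar p=p_{j+1}$ and $r=Re^{-p_j}$. Since $r\le R$ and
$r^{-2/p_j}=e^2R^{-2/p_j}$, we get
\[
M(p_{j+1})\le C_1M(p_j),
\]
where $C_1\ge2$ is universal and does not depend on $N$. Choose
$N=C_1^4$. Then $M(p_j)\le(p_j/q)^{1/4}M(q)$ for $j\le k$. By H\"older's
inequality, $M(p)\le C(p/q)^{1/4}M(q)$ for all $p\in[q,p_k]$. Finally,
\eqref{Lq} gives $M(q)\le C(\lambda/R)^{2/q}g_\lambda$, and \eqref{Lp}
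follows.
\end{proof}

\begin{lem}\label{l32}
There is a universal $c_3>0$ such that the following holds for any weak
solution. If $p\ge4$ and $\int_0^T\|\na u\|_p\,dt\le c_3p\,\ell^{2/p}$,
then
\[
\om(\mu(t),2\ell e^{-p})\le\om(\mu_0,\ell e^{-p/2})\qquad(0\le t<T).
\]
\end{lem}

\begin{proof}
Let $r(t)$ be the distance between two trajectories of $u*j_n$, the
convolution being in space. By Morrey's inequality (A2),
\begin{equation}\label{traj}
\Bigl|\frac d{dt}r^{2/p}\Bigr|\le\frac Cp\|\na u\|_p .
\end{equation}
If $r(t)\le2\ell e^{-p}$, then
$(r(0)/\ell)^{2/p}\le\sqrt2\,e^{-2}+Cc_3\le e^{-1}$ for small $c_3$. Thus
$r(0)\le\ell e^{-p/2}$. This proves the inequality for the function
obtained by transporting $\mu_0$ with $u*j_n$. It passes to the limit by
(A4).
\end{proof}

\begin{prop}\label{p31}
If $c_0$ is small, then under the assumptions of Theorem \ref{main} every
weak solution satisfies \eqref{C1} and \eqref{C2}. Moreover, for
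$q\le p<\infty$ and almost every $t<T$,
\begin{gather}
\|G[u]\|_p\le C(p/q)^{\frac14}\ell^{\frac2p}
\bigl((\tau/\ell^2)^{\frac1p}+(\tau/\ell^2)^{\frac1q}\bigr)
\tau^{-\frac12}h,\label{pt}\\
\om(\mu(t),2\ell e^{-p})\le\om(\mu_0,\ell e^{-p/2})\le2c_0/p.\label{mod}
\end{gather}
\end{prop}

\begin{proof}
Take $c_0\le\min(c_1,c_2/2)$. Then $E\le q$, and Section 2 applies. We
show by induction on $k$ that $\mu(t)$ satisfies \eqref{Ak} for all
$t<T$. For $k=0$ there is nothing to prove.

Assume \eqref{Ak} for some $k$. By \eqref{mom},
$f=\dv\Sigma[u]=\PP(\rho\dot u)$. For $\lambda=\sqrt\tau$, \eqref{tau}
gives $g_\lambda\le C\tau^{-1/2}h$. So Lemma \ref{l31} yields \eqref{pt}
for $q\le p\le p_k$. We integrate in time, using \eqref{J} with the
exponents $p$ and $q$, and then \eqref{H2}:
\[
\int_0^T\|\na u\|_p\le C(p/q)^{\frac14}\ell^{\frac2p}\sqrt{pE}\,
(1+L/\ell)^{\frac2q}\le C\sqrt{c_0}\,p\,\ell^{\frac2p}.
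\]
The constant does not depend on $k$. If $C\sqrt{c_0}\le c_3$, then
Lemma \ref{l32} and \eqref{H1} give \eqref{mod} for $q\le p\le p_k$. With
$p=p_k$, this is the new condition in \eqref{Ak} for $k+1$.

Thus \eqref{pt}, \eqref{C2} and \eqref{mod} hold for all $p\ge q$. To get
\eqref{C1}, put $p=\log(\ell/r)$. Use \eqref{mod} if $p\ge q$, and
$\om(\mu(t),r)\le2c_0/q$ if $p<q$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Only uniqueness remains to be proved. Let $(\rho_i,u_i)$, $i=1,2$, be two
weak solutions with the same data. They are continuous in time, so it
suffices to show that if they agree at some $t_0\in[0,T)$, then they agree
for a short time after $t_0$. In this section constants may depend on the
data and on $t_0$, but not on $p$.

Translate $t_0$ to $0$, and let $h$ be the sum of the two functions $h$ of
Section 2. By \eqref{Lq}, \eqref{tau}, \eqref{hh} and \eqref{pt}, on some
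interval $(0,t_1)$ we have $h\in L^2$ and
\begin{equation}\label{U0}
\|G[u_i]\|_p\le Cp^{\frac14}t^{\frac1p-\frac12}h\quad(2\le p<\infty),
\qquad\|\dot u_i\|_4\le Ct^{-\frac34}h .
\end{equation}
(The powers of $t$ are nonpositive, so the bounds survive the
translation.) In particular,
\begin{equation}\label{U1}
\int_0^t\|\na u_i\|_p\le Cp^{\frac34}t^{\frac1p}\qquad(2\le p<\infty).
\end{equation}
Hence $u_i\in L^1((0,t_1);L^\infty)$. By \eqref{traj} and \eqref{U1}, two
trajectories of $u_i$ that meet stay within $(Cp^{-1/4})^{p/2}$ of each
other for every $p\ge4$. So trajectories are unique. The flows $X_i^n$ of
$u_i*j_n$ and their inverses therefore converge locally uniformly, and the
limit flows $X_i(t)$ are measure-preserving homeomorphisms. By (A4),
$\rho_i(t)\circ X_i(t)=\rho_i(0)$. We set
\begin{gather*}
\Phi=X_2(t)\circ X_1(t)^{-1},\qquad H=\na\Phi-\Id,\qquad
D_t=\pa_t+u_1\cdot\na,\\
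U=u_2\circ\Phi,\qquad A=(\na u_2)\circ\Phi,\qquad v=U-u_1,\qquad
\Gamma=|\na u_1|+G[u_2]\circ\Phi .
\end{gather*}
Note that $\rho_2\circ\Phi=\rho_1$ and $\mu_2\circ\Phi=\mu_1$, where
$\mu_i=\mu(\rho_i)$.

\begin{lem}\label{l41}
For $2\le s<\infty$ we have $\|H(t)\|_s\le C_st^{1/s}$. In the sense of
distributions,
\begin{gather}
\na v=A-\na u_1+AH,\qquad D_tH=\na v-H\na u_1,\qquad
D_tU=\dot u_2\circ\Phi,\label{I1}\\
\dv(U+H^\#U)=0,\qquad D_t(H^\#U)=(D_tH)^\#U+H^\#D_tU.\label{I2}
\end{gather}
For almost every $t$ and every solenoidal $\varphi\in H^1$,
\begin{equation}\label{I3}
\begin{split}
\int\rho_1D_tv\cdot\varphi+\int2\mu_1d(v):\na\varphi
={}&\int2\mu_1\sym(AH):\na\varphi\\
&-\int(\Sigma[u_2]\circ\Phi):(\na\varphi\,H^\#)\\
&+\int(\na\pi_2\circ\Phi)\cdot H\varphi .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Define $\Phi^n,H^n,U^n,A^n$ in the same way from $u_i*j_n$. For these
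objects \eqref{I1} and \eqref{I2} follow from the chain rule and the Piola
identity. Here we use that $H\mapsto H^\#$ is linear on $2\times2$
matrices, and that
\[
(\na\Phi^n)^{-1}=\Id+(H^n)^\#,
\]
because $\det\na\Phi^n=1$. Integrating the equation for $H^n$ along
$X_1^n$ gives $|H^n|\circ X_1^n\le e^S-1$, where
\[
S=\sum_{i=1}^2\int_0^t|\na u_i*j_n|\circ X_i^n\,dt' .
\]
By \eqref{U1}, $\|S\|_p\le Cp^{3/4}t^{1/p}$. Therefore
\[
\|H^n\|_s\le\sum_{k\ge1}\frac{\|S\|_{sk}^k}{k!}
\le t^{\frac1s}\sum_{k\ge1}\frac{(C(sk)^{3/4})^k}{k!}\le C_st^{\frac1s}.
\]
So $H^n\rightharpoonup H$ in each $L^s$. The maps $\Phi^n$ preserve
measure and converge locally uniformly. Hence $f_n\circ\Phi^n\to f\circ\Phi$
in $L^s$ whenever $f_n\to f$ in $L^s$, $s<\infty$. Each identity is affine
in $H^n$, with coefficients that converge strongly, and so passes to the
limit.

In the same way, for solenoidal $\varphi\in C_c^\infty$, changing
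variables with $\Phi^n$ and passing to the limit gives
\begin{gather*}
\int(\dv\Sigma[u_2])\circ\Phi\cdot\varphi
=-\int(\Sigma[u_2]\circ\Phi):\na\varphi\,(\Id+H^\#),\\
\int(\na\pi_2\circ\Phi)\cdot(\Id+H)\varphi=0 .
\end{gather*}
Now $\rho_1D_tv=(\rho_2\dot u_2)\circ\Phi-\rho_1\dot u_1$. We use
\eqref{mom} for both solutions, together with
\[
(\Sigma[u_2]\circ\Phi):\na\varphi=2\mu_1\sym A:\na\varphi,\qquad
A=\na u_1+\na v-AH .
\]
This gives \eqref{I3}, which extends to $\varphi\in H^1$ by density.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{main}]
Set
\[
\mathcal K(t)=\int_0^t\|\Gamma H\|_2^2,\qquad
\mathcal N(t)^2=\int_0^t\bigl(\|\na v\|_2+\|\Gamma H\|_2\bigr)^2 .
\]
Both are finite, since $\|\Gamma H\|_2\le\|\Gamma\|_4\|H\|_4\le Ch$. By
\eqref{I1}, $\|H(t)\|_2\le\int_0^t(\|\na v\|_2+\|\Gamma H\|_2)$. The
Cauchy-Schwarz and Hardy inequalities give
\begin{equation}\label{Hb}
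\|H(t)\|_2^2\le t\mathcal N(t)^2,\qquad
\int_0^ts^{-3}\|H(s)\|_2^4\,ds\le4\mathcal N(t)^4 .
\end{equation}

Write $v=w+z$ with $w=\PP v$ and $z=\cQ v$. By \eqref{I1},
$\dv z=\tr(AH)$, so
\begin{equation}\label{gz}
\|\na z\|_2\le C\|\Gamma H\|_2 .
\end{equation}
By \eqref{I2}, $z=-\cQ V$ with $V=H^\#U$, and $\dv V=-\dv z$. Since
$\dv(u_1\cdot\na V)=\dv(V\cdot\na u_1+u_1\dv V)$, we obtain
\[
D_tz=u_1\cdot\na z-\cQ\bigl(D_tV-V\cdot\na u_1-u_1\dv V\bigr).
\]
By \eqref{I1}, \eqref{I2} and \eqref{gz}, $\|D_tz\|_{4/3}\le C\mathcal F$,
where
\[
\mathcal F=(\|u_1\|_4+\|u_2\|_4)(\|\na v\|_2+\|\Gamma H\|_2)
+\|\dot u_2\|_4\|H\|_2 .
\]
H\"older's inequality in time, \eqref{U0} and \eqref{Hb} give
\[
\|\mathcal F\|_{L^{4/3}(0,t)}\le C\eta(t)\mathcal N(t),\qquad
\eta(t)=\|(u_1,u_2)\|_{L^4((0,t);L^4)}+\|h\|_{L^2(0,t)},
\]
and $\eta(t)\to0$ as $t\to0$.

We have $w\in L^\infty_t(L^2)\cap L^2_t(H^1)\subset L^4_t(L^4)$. Away from
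$t=0$, we also have $\pa_tw\in L^2_t(L^2)+L^{4/3}_t(L^{4/3})$. So $|w|^2$
is an admissible test function in the equation for $\rho_1$. Taking
$\varphi=w$ in \eqref{I3}, and using \eqref{gz} and
$\|\na\pi_2\|_4\le C\|\dot u_2\|_4$, we get
\[
\frac12\frac d{dt}\int\rho_1|w|^2+\int2\mu_1|d(w)|^2
\le C\|\na w\|_2\|\Gamma H\|_2+C\|w\|_4\mathcal F .
\]
Moreover $\|w(t)\|_2\le\|v(t)\|_2\to0$ as $t\to0$. We integrate in time
and bound $w$ in $L^4_t(L^4)$ by (A2). This gives
\[
\int_0^t\|\na w\|_2^2\le C\mathcal K(t)+C\eta(t)^2\mathcal N(t)^2 .
\]
Together with \eqref{gz}, this shows that $\mathcal N^2\le C\mathcal K$ on
$(0,t_1)$, after decreasing $t_1$.

Now let $p>4$. By H\"older's inequality, \eqref{U0}, \eqref{Hb} and
Lemma \ref{l41},
\begin{align*}
\mathcal K'\le\|\Gamma\|_p^2\|H\|_2^{2-\frac8p}\|H\|_4^{\frac8p}
&\le Cp^{\frac12}t^{\frac2p-1}h^2\,(t\mathcal K)^{1-\frac4p}\,t^{\frac2p}\\
&=Cp^{\frac12}h^2\mathcal K^{1-\frac4p}.
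\end{align*}
Hence
\[
\mathcal K(t_1)\le\bigl(Cp^{-1/2}\|h\|_{L^2(0,t_1)}^2\bigr)^{p/4},
\]
and the right side tends to $0$ as $p\to\infty$. So
$\mathcal K=\mathcal N=0$, and $v=0$ because $v\in L^2$. This means that
$\pa_tX_2=\pa_tX_1$. Therefore $\Phi$ is the identity, and
$(\rho_1,u_1)=(\rho_2,u_2)$ on $[0,t_1]$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

Take $q=c_0/\e$ and $\ell=(c_0\alpha/[\mu_0]_\alpha)^{1/\alpha}$. If
$\mu_0$ is constant, take $\ell=L$ instead, and if $\e=0$, take $q$ large.
For $r<\ell$,
\[
\om(\mu_0,r)\le c_0\alpha(r/\ell)^\alpha\le c_0/\log(\ell/r),
\]
so \eqref{H1} holds. For small $c$, \eqref{Hc} gives $q\ge4/\delta$ and
\eqref{H2}. Thus Theorem \ref{main} applies with $T=\infty$.

From now on constants may depend on the data. By \eqref{mod},
$\om(\mu(t),r)\le[\mu_0]_\alpha(r\ell)^{\alpha/2}$ for
$r\le\ell e^{-q}$. So $\mu(t)$ is bounded in $C^{\alpha/2}$, uniformly in
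$t$. Apply (A6) with $R=\min(\sqrt\tau,1)$, and \eqref{Lq} with
$\lambda=\sqrt\tau$. We get
\[
\|\na u\|_\infty\le C(1+\tau^{\frac1q})\tau^{-\frac12}h .
\]
By \eqref{tau} and \eqref{J}, the right side is integrable on
$(1,\infty)$. If $u_0\in H^1$, then $y$ is bounded by \eqref{h1}, and
\eqref{hh} gives $\int_0^th^2\le Ct$. Hence
\[
\int_{2^{-k-1}}^{2^{-k}}\tau^{-\frac12}h\le C2^{-k/2}\qquad(k\ge0).
\]
Summing over $k$ shows that $\na u\in L^1(\R^+;L^\infty)$. The bound on
$\na\rho$ then follows from the transport equation.

For data in $H^{1+s}\times H^s$ with $s>1$, \cite[Theorem 4.1]{AZ} gives
a solution with that regularity on a maximal interval $[0,T^*)$, and
$\int_0^{T^*}\|\na u\|_\infty=\infty$ if $T^*<\infty$. From any time before
$T^*$ this solution can be continued as a weak solution. It therefore
coincides with ours, and $T^*=\infty$. \qed

\section{Proof of Theorem \ref{sharp}}

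The construction is in the spirit of the scalar elliptic examples of
\cite{JMV}.

{\it Step 1. The viscosity.} Write $z=x_1+ix_2=re^{i\vartheta}$,
$\zeta=z/\bar z$, $\Lambda=2\log(1/r)$ and $\beta=5/4$. Let
$0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For small $r_0$, set
\begin{align*}
\rho_0&=1-\chi(r/r_0)\,\beta\Lambda^{-1}(\zeta^2+\zeta^{-2}),\\
\psi&=\chi(2r/r_0)\Bigl(\Lambda^\beta(z^2+\bar z^2)
+\frac\beta{12}\Lambda^{\beta-1}\bigl(z^4\bar z^{-2}+\bar z^4z^{-2}\bigr)\Bigr),
\end{align*}
and $U=\na^\perp\psi\in H^1$. If $r_0$ is small, then
$\|\rho_0-1\|_\infty\le\e$. Moreover $|\rho_0-1|\le\beta/\log(1/r)$ for
$r<1$, and $|\na\rho_0|\le C/r$ with $C$ universal. To estimate
$\rho_0(x+y)-\rho_0(x)$ for small $|y|$, use the first bound if
$|x|\le|y|^{1/2}$ and the second otherwise. This gives the stated modulus,
with a universal $K_0$.

{\it Step 2. A singular Stokes flow.} For real $\phi\in C_c^\infty$,
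\[
\mathcal B(\phi):=\int2\rho_0\,d(U):d(\na^\perp\phi)
=16\operatorname{Re}\int\rho_0\,\pa_{\bar z}^2\psi\ \pa_z^2\phi .
\]
We claim that $|\mathcal B(\phi)|\le C\|\na\phi\|_2$. Near the origin,
direct differentiation gives
\begin{align*}
\pa_{\bar z}^2\psi&=2\Lambda^\beta+\beta\Lambda^{\beta-1}
\bigl(\zeta^2+\zeta^{-2}+\tfrac12\zeta^4-3\bigr)+\cdots,\\
\rho_0\pa_{\bar z}^2\psi&=2\Lambda^\beta+\beta\Lambda^{\beta-1}
\bigl(-\zeta^2-\zeta^{-2}+\tfrac12\zeta^4-3\bigr)+\cdots .
\end{align*}
The dots stand for finite linear combinations of
$\Lambda^{\beta-j}e^{4ik\vartheta}$ with $j\ge2$ and $k\in\mathbb Z$.
Hence
\[
\pa_z^2(\rho_0\pa_{\bar z}^2\psi)=\beta\Lambda^{\beta-1}
\bigl(2z^{-2}-2\bar z^{-2}+6z^2\bar z^{-4}-6\bar z^2z^{-4}\bigr)+\mathcal R,
\]
where $\mathcal R$ is a finite linear combination of
$r^{-2}\Lambda^{\beta-j}e^{in\vartheta}$ with $j\ge2$ and $n\ne0$. The
first term is purely imaginary. Each term of $\mathcal R$ has the form
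$r^{-1}\pa_\vartheta F$ with $|F|\le Cr^{-1}\Lambda^{\beta-2}$. Such an
$F$ is square integrable near $0$, because $2\beta-4<-1$. Away from the
origin $\rho_0\pa_{\bar z}^2\psi$ is smooth, and it has compact support.
This proves the claim when $\phi$ vanishes near $0$.

Rotation by $\pi/2$ preserves $\rho_0$ and changes the sign of $\psi$. By
averaging over these rotations, it suffices to consider $\phi$ with the
same symmetry as $\psi$. Such a $\phi$ satisfies $\phi(0)=0$ and
$\na\phi(0)=0$, so it is an $H^2$ limit of functions vanishing near $0$.
The claim follows.

Let $\mathcal A$ be the self-adjoint operator associated with the form
$\int2\rho_0d(\cdot):d(\cdot)$ on the solenoidal fields of
$L^2(\rho_0\,dx)$. The claim says that $U$ is in the domain of
$\mathcal A$. On the other hand, for large $p$ we have
$|\na U|\ge cp^\beta$ on $B(0,e^{-p})$, so $\|\na U\|_p\ge cp^{5/4}$.

{\it Step 3. Conclusion.} Differentiating $(1-t)e^{-t\mathcal A}U$ gives
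\[
U=\int_0^1e^{-t\mathcal A}U\,dt+\int_0^1(1-t)e^{-t\mathcal A}\mathcal AU\,dt .
\]
Therefore, for $v=U$ or for $v=\mathcal AU$,
\[
\limsup_{p\to\infty}\frac1p\int_0^1\|\na e^{-t\mathcal A}v\|_p\,dt=\infty .
\]
By \eqref{en}, $u^\eta/\eta$ is bounded in
$L^\infty((0,1);L^2)\cap L^2((0,1);H^1)$. By (A4), $\rho^\eta\to\rho_0$
as $\eta\to0$. The convection term in the equation for $u^\eta/\eta$
carries a factor $\eta$. So every weak limit of $u^\eta/\eta$ is the unique
energy solution $e^{-t\mathcal A}v$ of the linear Stokes system with
coefficient $\rho_0$. The theorem follows from the weak lower
semicontinuity of the $L^1_t(L^p)$ norm. \qed

\appendix
\section{Standard facts}

\noindent{\bf (A1)} A fixed Fourier multiplier, homogeneous of degree
zero and smooth away from the origin, is bounded on $L^p$ for
$1<p<\infty$. Its norm is at most $Cp$ for $p\ge2$ \cite[Chapter II]{S}.

\smallskip\noindent{\bf (A2)} On $\R^2$, for all $\lambda>0$ and $p\ge4$,
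with $C$ independent of $\lambda$ and $p$,
\begin{gather*}
\|f\|_4^2\le C\|f\|_2\|\na f\|_2,\qquad
\|f\|_\infty\le C\bigl(\lambda^{-1}\|f\|_2+\lambda^{\frac12}\|\na f\|_4\bigr),\\
|f(x)-f(y)|\le C|x-y|^{1-\frac2p}\|\na f\|_p .
\end{gather*}

\smallskip\noindent{\bf (A3)} If $b,w\in H^1$ are solenoidal,
$b\cdot\na w\in L^2$ and $\na\pi\in L^2$, then
\[
\Bigl|\int\na\pi\cdot(b\cdot\na w)\Bigr|
\le C\|\na\pi\|_2\|\na b\|_2\|\na w\|_2 .
\]
This follows from the Hardy space div-curl lemma of \cite{CLMS} and the
embedding $\dot H^1\subset BMO$.

\smallskip\noindent{\bf (A4)} \cite{DL}. Let $b\in L^2((0,T);H^1)$ be
solenoidal. For bounded data, the transport equation with velocity $b$ has
a unique bounded solution. It lies in $C([0,T];L^s_{loc})$ for $s<\infty$,
and continuous functions of it are again solutions. If solenoidal fields
$b_n$ converge to $b$ in $L^2((0,T);H^1)$, and the data converge boundedly
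almost everywhere, then the solutions converge in $C([0,T];L^s_{loc})$.

\smallskip\noindent{\bf (A5)} Let $b\in C^\infty([s,T];H^\infty)$ be
solenoidal. Let $\rho$ and $\mu$ be smooth, with positive lower bounds and
with all derivatives bounded. For solenoidal data in $H^\infty$, the linear
system \eqref{lin} has a unique solution in $C^\infty([s,T];H^\infty)$.
This is the classical linear theory, obtained by Galerkin approximation and
$H^k$ regularity for the Stokes system with smooth coefficients.

\smallskip\noindent{\bf (A6)} Let $\frac12\le\mu\le\frac32$, with
$\mu\in C^\gamma$ for some $\gamma>0$. Let $v$ be solenoidal, with
$\na v\in L^2\cap L^q$ and $f=\dv\Sigma[v]\in L^4$. The interior Schauder
estimate for Stokes-type systems \cite{GM} gives, for $0<R\le1$,
\[
\|\na v\|_\infty\le C\bigl(R^{-\frac2q}\|\na v\|_q+R^{\frac12}\|f\|_4\bigr),
\qquad C=C(\gamma,[\mu]_\gamma).
\]

\end{document}
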